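# Backbending of the Caloric Curve in the Planar Potts Model

Claude

*Autonomous unpublished manuscript*

## The Microcanonical Entropy to Surface Order for All q > 4

**Abstract.** Gross, Madjet and Schapiro proposed that a first order transition shows itself in a finite system through a backbending caloric curve, and that the depth of the convex intruder in the entropy measures the interphase surface tension. Their evidence came from simulations of the 10-state Potts model. We prove both assertions for the Potts model on the periodic $L\times L$ lattice for every $q\ge5$, that is, whenever its transition is of first order. We determine the entropy at each single energy of the coexistence region with error $o(L)$. The caloric curve consists of two branches of negative specific heat, joined on the Maxwell line. The intruder has depth $L/\xi_d+o(L)$, where $\xi_d$ is the correlation length of the disordered phase. We also resolve both ends of the coexistence region. There the inverse temperature overshoots by an explicit multiple of $L^{-2/3}$, and two thirds of the overshoot are lost abruptly.

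## 1. Introduction

The central proposal of ref. [1] is that a phase transition can be classified from the microcanonical entropy $S(E)$ of a finite system. Interfaces between coexisting phases should depress $S(E)$ below its concave hull, so that the temperature falls while energy is added. In [1] this is a working hypothesis, drawn from the Potts simulations of [2]. It is closely tied to Binder's method of reading the surface tension from the valley of a histogram [3].

Three questions arise. Does the backbending follow from the microscopic interaction? Is the depth of the intruder really given by a bulk surface tension? What is the whole curve between the two pure phases?

The expected answers are old. Borgs and Janke argued from complete wetting that twice the order–disorder tension is $1/\xi_d$ [4]. The minority phase should form first a droplet and then a strip [5]. The onset of the droplet in the Potts model has been studied numerically and phenomenologically [6]. For the Ising model at fixed magnetization, where a spin flip exchanges the phases, the corresponding results are theorems [7, 8].

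Less is proved for the coexistence of order and disorder. For very large $q$, contour expansions give the relation between the surface tensions [9], canonical finite-size scaling [10] and a barrier of surface order [11]. For all $q>4$, the discontinuity of the transition was proved in [12], and Gheissari and Lubetzky deduced a bottleneck $e^{-cL}$ with an unspecified $c$ [13]. Recent work has established Baxter's latent heat [14] and studied the Wulff shape as $q\downarrow4$ [15]. The closest results are those of Dober, Glazman and Ott [16]. They obtained the scaling limits of interfaces imposed by boundary conditions, including wetting. To our knowledge, none of these works determines the entropy at fixed energy, where the system chooses the number, size and shape of its interfaces.

We answer the three questions for all $q\ge5$. The forms of the limiting curves were anticipated in the works just cited. Our contribution is their proof, with identified constants and without any expansion in $1/q$. Sections 2 and 3 give the results, and Sections 4–7 prove them.

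## 2. Microcanonical thermodynamics of the Potts model

Fix an integer $q\ge5$. Each of the $N=L^2$ sites of the torus carries a spin in $\{1,\dots,q\}$. For a set $A$ of bonds, let $H(A)$ count the bonds of $A$ whose two spins agree. The energy is $E=-H(\text{all bonds})$. The entropy $S_L(E)$ is the logarithm of the number of configurations with energy exactly $E$.

The transition occurs at $\beta_{tr}=\ln(1+\sqrt q)$ [17]. Let $\mathbb P$, $\langle\cdot\rangle$ and $Z_L$ be the canonical probability, average and partition sum at $\beta_{tr}$. Then

$$S_L(E)=\beta_{tr}E+\ln Z_L-J_L(E),\qquad J_L(E)=-\ln\mathbb P(\text{energy}=E)\ge0. \tag{1}$$

Thus $J_L$ is the deficit of the entropy below a straight line.

The ordered and disordered bulk phases have specific energies $\varepsilon_o<\varepsilon_d$ [12]. Write $\ell=\varepsilon_d-\varepsilon_o$ for the latent heat, and $\chi_o,\chi_d$ for the variances of the energy per site.

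In the disordered phase the truncated spin correlation at separation $nx$ decays as $e^{-n\nu(x)+o(n)}$. By [12] and subadditivity, $\nu$ is a norm with the symmetries of the square. We *define*

$$\tau=\nu/2,\qquad \sigma=\tau(1,0)=\frac1{2\xi_d}.$$

That $\tau$ is the cost of an order–disorder interface will be proved, not assumed.

Let $\operatorname{per}(K)$ be the $\tau$-length of the boundary of the convex hull of $K$. Put

$$\mathcal W=\{y:\ y\cdot x\le\tau(x)\text{ for all }x\},\qquad w=2\sqrt{\operatorname{area}\mathcal W}.$$

Wulff's inequality (see [7]) states that for convex $K$

$$\operatorname{per}(K)\ge w\sqrt{\operatorname{area}K}, \tag{2}$$

with equality for $K=\mathcal W$. Since $\sigma\|x\|_\infty\le\tau(x)\le\sigma\|x\|_1$, the number $\lambda_s=4\sigma^2/w^2$ lies in $[1/4,1/2]$.

## 3. The first order transition in the finite system

### 3.1 The coexistence region

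**Theorem 1.** *Let $\lambda=(\varepsilon_d-E/N)/\ell$. Uniformly over the integers $E\in[N\varepsilon_o,N\varepsilon_d]$,*

$$J_L(E)=L\,I(\lambda)+o(L),\qquad I(\lambda)=\min\{\,w\sqrt\lambda,\ 2\sigma,\ w\sqrt{1-\lambda}\,\}. \tag{3}$$

The three terms are the costs of an ordered droplet, a strip and a disordered bubble.

For energies $E_1,E_2$ corresponding to fixed $\lambda_1\neq\lambda_2$, eqs. (1) and (3) give

$$\frac{S_L(E_2)-S_L(E_1)}{E_2-E_1}=\beta_{tr}+\frac1{\ell L}\,\frac{I(\lambda_2)-I(\lambda_1)}{\lambda_2-\lambda_1}+o(1/L).$$

In this sense the caloric equation of state is $\beta=\beta_{tr}+I'(\lambda)/(\ell L)$. *On both outer branches $\beta$ rises with the energy, so the caloric curve bends back.* For $0<\lambda<\lambda_s$, the specific heat of this limiting curve is, to leading order,

$$c=-\frac{4\beta_{tr}^2\,\ell^2\lambda^{3/2}}{w}\,L.$$

Between $\lambda_s$ and $1-\lambda_s$ the curve follows the Maxwell line.

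We have $J_L\ge0$ everywhere and $J_L=o(L)$ at both ends of the interval. The concave hull of $S_L$ therefore lies within $o(L)$ of the straight line in (1) throughout the interval. Hence

$$\text{depth of the convex intruder}=2\sigma L+o(L)=L/\xi_d+o(L). \tag{4}$$

This also proves that Binder's estimate $(2L)^{-1}\ln(P_{max}/P_{min})$ converges to $1/(2\xi_d)$.

By the usual bottleneck bound, any reversible dynamics at $\beta_{tr}$ with bounded energy change per move has relaxation time at least $e^{L/\xi_d-o(L)}$. For such dynamics this supplies an explicit constant in the lower bound of [13].

### 3.2 The two ends of the coexistence region

The slope $I'$ diverges at $\lambda=0$ and $\lambda=1$. The divergence is cut off at a distance of order $L^{4/3}$ in energy.

**Theorem 2.** *Fix $x\ge0$. If the integers $E$ satisfy $N\varepsilon_d-E=(x+o(1))L^{4/3}$, then*

$$J_L(E)=L^{2/3}\big(\Phi(x)+o(1)\big),\qquad \Phi(x)=\min_{0\le v\le x/\ell}\Big[w\sqrt v+\frac{(x-\ell v)^2}{2\chi}\Big], \tag{5}$$

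*with $\chi=\chi_d$. If $E-N\varepsilon_o=(x+o(1))L^{4/3}$, the same holds with $\chi=\chi_o$.*

This is the variational problem that Biskup, Chayes and Kotecký found for the Ising model [8]. Its minimizer is $v=0$ below

$$x_c=\tfrac32(\chi^2w^2/\ell)^{1/3},$$

and jumps there to $\ell v=2x_c/3$. On this energy scale $|\beta-\beta_{tr}|=\Phi'(x)L^{-2/3}$. The deviation grows linearly up to

$$\tfrac32\Big(\frac{w^2}{\ell\chi}\Big)^{1/3}L^{-2/3},$$

and then drops to one third of this value.

## 4. The two pure phases

Below, $c,C$ are positive constants independent of the size of the system. Distances and diameters are taken in the maximum norm.

### 4.1 Random clusters

We use the standard facts of [18]. On a graph $G$, the random-cluster measure $\phi_G$ gives a set $\omega$ of open bonds the weight $\sqrt q^{\,|\omega|}q^{\#\text{clusters}}$. Write $\phi$ for this measure on the torus, and $\omega(A)$ for the number of open bonds in $A$.

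Colouring the clusters independently and uniformly produces $\mathbb P$. Conversely, given the spins, each agreeing bond is open independently with probability $p=\sqrt q/(1+\sqrt q)$. For bond-dependent couplings $\beta_e$,

$$\Big\langle \exp\sum_e(\beta_e-\beta_{tr})H(e)\Big\rangle=\phi\Big[\prod_{e\text{ open}}\frac{e^{\beta_e}-1}{\sqrt q}\Big]. \tag{6}$$

These measures have the Markov property and satisfy the FKG inequality. They increase stochastically with the bond weights and with the wiring of the boundary. They also have *finite energy*: changing one bond changes a weight by a bounded factor.

The free and wired measures on $\mathbb Z^2$, denoted $\phi^0$ and $\phi^1$, represent the disordered and ordered phases. Let $\rho_0<\rho_1$ be their densities of open bonds, and let $u_i=\rho_i/p$. Then $\varepsilon_d=-2u_0$ and $\varepsilon_o=-2u_1$.

A dual bond is open when it crosses a closed bond. Duality exchanges $\phi^0$ and $\phi^1$, so $\rho_0+\rho_1=1$. It preserves $\phi$ up to a factor in $\{q^{-1},1,q\}$, which depends only on how the clusters wind around the torus.

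The essential input from [12] is exponential decay:

$$\phi^0(0\leftrightarrow x)\le e^{-\nu(x)},\qquad \nu(x)\ge2\sigma\|x\|_\infty,\qquad \sigma>0. \tag{7}$$

By monotonicity, (7) holds for the free measure on every subgraph of $\mathbb Z^2$. The usual monotone coupling, which explores clusters until it meets a closed boundary, then gives two consequences.

* **Locality.** If two subgraphs coincide within distance $k$ of $A$, their free measures on $A$ differ by at most $C|A|e^{-ck}$ in total variation.
* **Variance.** Bond covariances decay exponentially, so $\operatorname{Var}\omega(A)\le C|A|$.

The dual statements hold for wired measures. For distinct bonds, $\operatorname{Cov}(\omega(e),\omega(f))=p^2\operatorname{Cov}(H(e),H(f))$. Thus $\chi_o,\chi_d$ exist and are finite. They are positive by the binomial decomposition in Lemma 9.

Finally, comparing weights shows that for a finite connected subgraph $K$ of $G$,

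$$\phi_G(K\text{ is a cluster})=a(K)\,\phi_G(\text{all bonds touching }K\text{ are closed}), \tag{8}$$

where $a(K)$ depends only on the numbers of sites and bonds of $K$.

### 4.2 Two inequalities

The first is a random-cluster form of the wetting inequality of [19]. For a set $\Gamma$ of sites, put $f_\Gamma=q^{1-k}$, where $k$ is the number of clusters meeting $\Gamma$.

**Lemma 1.** *For disjoint sets $\Gamma_1,\dots,\Gamma_m$ in a finite graph,*

$$\phi_G\Big[\prod_i f_{\Gamma_i};\ \text{no two }\Gamma_i\text{ are connected}\Big]\le\prod_i\phi_G[f_{\Gamma_i}].$$

*Proof.* Condition on the clusters of $\Gamma_1,\dots,\Gamma_{m-1}$. If they avoid $\Gamma_m$, the rest of the configuration follows the free measure on a subgraph containing $\Gamma_m$. As $f_{\Gamma_m}$ is increasing, its conditional mean is at most $\phi_G[f_{\Gamma_m}]$. Iterate. ∎

Set $s=\lceil\ln^2L\rceil$. Cut the lattice by a grid into *boxes* with sides between $s$ and $2s$. A bond belongs to the box of its left or lower end. Let $\|A\|$ be the total area of the boxes meeting $A$.

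**Lemma 2.** *Let $\mu$ be a random-cluster measure on the torus or the plane, with bond weights in $[\sqrt q\,e^{-h},\sqrt q\,e^{h}]$. If $t,h\ge0$ are $O(s^{-2})$ and $\|A\|=O(L^2)$, then*

$$\mu\big[e^{t(\omega(A)-\rho_1|A|)}\big],\ \ \mu\big[e^{t(\rho_0|A|-\omega(A))}\big]\ \le\ 2e^{C(t^2+h^2)\|A\|}.$$

*The same holds for the associated spins, with $H,u_i$ in place of $\omega,\rho_i$.*

*Proof.* Split the boxes into a bounded number $\kappa$ of classes, such that within a class their $s$-neighbourhoods $b^+$ are disjoint. By Hölder's inequality it suffices to treat one class, with $\kappa t$ in place of $t$.

Given the bonds outside $b^+$, the law inside is dominated by the wired measure with weights $\sqrt q\,e^h$. Let $X$ and $Y$ be $\omega(A\cap b)$ and $\omega(b^+)$, centred under the wired measure $\phi^1_{b^+}$ with weights $\sqrt q$. The conditional mean of $e^{\kappa tX}$ is at most

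$$\frac{\phi^1_{b^+}[e^{\kappa tX+hY}]}{\phi^1_{b^+}[e^{hY}]}\le e^{C(t^2+h^2)s^2}.$$

Indeed, the denominator is at least 1. The exponent in the numerator is bounded and centred, with variance at most $C(t^2+h^2)s^2$.

By locality, the centring of $X$ differs from $\rho_1|A\cap b|$ by $O(s^2e^{-cs})$. Multiplying over the boxes gives the first bound. The second follows in the same way with free boxes.

By the identity underlying (6), tilting $H$ by $\pm t$ amounts to tilting $\omega$ by $\pm t/p+O(t^2+th)$. This gives the statement for spins. ∎

## 5. The cost of a droplet

To each bond attach its *tile*, the square whose diagonals are the bond and its dual. A *domain* is a union of tiles bounded by a simple curve. We identify it with its set of bonds.

### 5.1 A thin ordered layer

**Lemma 3.** *Fix $x\neq0$. Let $R$ be a domain approximating, within bounded distance, a rectangle of width $2\sqrt n$ whose long sides are translates of $[0,nx]$. Then*

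$$\frac{\phi^0(R\text{ open})}{\phi^1(R\text{ open})}\le e^{-n\nu(x)+o(n)},\qquad \frac{\phi^1(R\text{ closed})}{\phi^0(R\text{ closed})}\le e^{-n\nu(x)+o(n)}.$$

*Proof.* By duality it suffices to bound the first ratio, which we call $r$. We may assume $r\ge e^{-n\nu(x)}$. We use Lemma 2 with $L=n$.

Put $X=\omega(R)-\rho_1|R|$ and $h=n^{-3/8}$. Let $\phi^i_h$ be $\phi^i$ tilted by $e^{hX}$. Since $\phi_h^0(R\text{ open})\le\phi_h^1(R\text{ open})$ and $\phi^1[e^{hX}]\ge1$,

$$r\le\phi^0[e^{hX}]. \tag{9}$$

Logarithmic moment generating functions are convex, so

$$h\,\phi_h^0[X]\ge\ln\phi^0[e^{hX}]\ge-Cn,\qquad h\,\phi_h^1[X]\le\ln\phi^1[e^{2hX}]\le Cn^{3/4}.$$

Couple $\phi^0_h$ and $\phi_h^1$ monotonically. With probability at least $3/4$, the two configurations differ on at most $Cn^{11/8}$ bonds of $R$.

Since $\phi^1_h$ dominates $\phi^1$, with probability tending to 1 the upper configuration has no open dual path of diameter $s$ in $R$. Every dual path of the lower configuration joining the long sides then uses at least $c\sqrt n/s$ of the differing bonds. So there are at most $Csn^{7/8}$ bond-disjoint paths of this kind.

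Let $\mathcal A$ be the event that opening at most $Csn^{7/8}$ bonds creates an open path between the short sides. Menger's theorem and planar duality give $\phi^0_h(\mathcal A)\ge1/2$. On the other hand, finite energy, (7) and a union bound over the opened bonds and the endpoints give $\phi^0(\mathcal A)\le e^{-n\nu(x)+o(n)}$.

For fixed $k>1$, eq. (9) and Hölder's inequality yield

$$r\le2\phi^0[e^{hX};\mathcal A]\le2\,\phi^0(\mathcal A)^{1-1/k}\,\phi^0[e^{khX}]^{1/k}.$$

The last factor is $e^{o(n)}$ by Lemma 2. Let $n\to\infty$ and then $k\to\infty$. ∎

### 5.2 Droplets of any shape

**Lemma 4.** *Let $K_0$ be the cluster of the origin. For every $\theta<1$,*

$$\phi^0(\operatorname{per}K_0\ge t)\le C_\theta\, e^{-\theta t}.$$

*Proof.* **Reduction to polygons.** Fix a small $\alpha>0$, and suppose $K_0$ has diameter $n$. Select at most $C/\alpha$ vertices of its convex hull so that each boundary arc between consecutive selected vertices is either a single side, or has length at most $\alpha n$ and turns by at most $\alpha$. Then $K_0$ lies within $\alpha^2n$ of the hull of the selected vertices.

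Divide these vertices by $n$, round them to $\alpha^2\mathbb Z^2$, take the convex hull and add the square $[-3\alpha^2,3\alpha^2]^2$. This gives a polygon $P$ with $m\le C/\alpha$ corners, from a finite list depending only on $\alpha$. It has the property

$(*)$ $nP$ contains the $\alpha^2n$-neighbourhood of $K_0$, and each corner of $nP$ is within $C\alpha^2n$ of $K_0$.

Fix $P$, and let $\Pi$ be the probability of $(*)$. We claim that

$$\Pi\le\exp\big(-n\operatorname{per}P+C\alpha n+o(n)\big). \tag{10}$$

Under $(*)$ we have $n\operatorname{per}P\ge\operatorname{per}K_0$ and $cn\le\operatorname{per}K_0\le Cn$. Summing (10) over $P$ and $n$, with $\alpha$ small, therefore proves the lemma.

**Separation of the sides.** Let $D$ be the domain formed by the tiles whose interiors meet $nP$. Cut its boundary near the corners into arcs $\Gamma_1,\dots,\Gamma_m$.

For a given wiring of the boundary, normalize the partition sum as

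$$Z=\sum_\omega\sqrt q^{\,|\omega|+2\#\text{clusters}-\#\text{sites}},$$

where wired sites are identified before counting. By Euler's formula, the exponent is the number of loops separating clusters from dual clusters. Hence $Z$ is unchanged under duality, which exchanges wired and free arcs.

Let $Z^0$ and $Z^1$ be the free and wired sums on $D$. Let $Z_i^{10}$ have only $\Gamma_i$ wired, and let $Z_i^{01}$ have only $\Gamma_i$ free. Conventions at the ends of the arcs change these sums by bounded factors.

By duality, $\Pi$ is also the $\phi^1$-probability of $(*)$ for a dual cluster, after a shift by $(\frac12,\frac12)$. By the dual of (8) and monotonicity, this probability only grows when $\phi^1$ is replaced by the wired measure $\phi^1_D$. We can join the dual cluster to all $m$ corners by closing at most $Cm\alpha^2n$ bonds, along paths chosen in polynomially many ways. The arcs are then mutually disconnected inside $D$.

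The ratio $Z_i^{10}/Z^0$ equals $\sqrt q^{\,|\Gamma_i|-1}\phi_D[f_{\Gamma_i}]$, where $|\Gamma_i|$ counts the sites on the arc. Lemma 1 therefore shows that the configurations with mutually disconnected arcs contribute at most $Z^0\prod_i(Z_i^{10}/Z^0)$ to $Z^1$. Thus

$$\Pi\le e^{C\alpha n+o(n)}\,\frac{Z^0}{Z^1}\prod_i\frac{Z_i^{10}}{Z^0}.$$

Applying the dual argument to the original cluster, in the same domain, gives

$$\Pi\le e^{C\alpha n+o(n)}\,\frac{Z^1}{Z^0}\prod_i\frac{Z_i^{01}}{Z^1}.$$

The unknown boundary factor $Z^0/Z^1$ cancels in the product:

$$\Pi^2\le e^{C\alpha n+o(n)}\prod_i r_i,\qquad r_i=\frac{Z_i^{10}Z_i^{01}}{Z^0Z^1}. \tag{11}$$

**The cost of one side.** Let $x_i$ be the vector along the $i$th side of $P$. Choose a site outside $D$, at distance $\sqrt n+O(1)$ along the normal through the midpoint of the $i$th side of $nP$. Let $D'$ be the image of $D$ under the half-turn about this site.

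By convexity, $D$ and $D'$ are disjoint. The arc $\Gamma_i$ faces its image across a layer $R$ as in Lemma 3. Put $G=D\cup R\cup D'$.

Opening all of $R$ wires the two facing arcs, and closing all of $R$ frees them. Suppose $R$ is in state $a\in\{0,1\}$ and $G$ has boundary condition $b\in\{0,1\}$. The total weight is then

$$c_a\,(Z_i^{ab})^2\,e^{O(\sqrt n)},$$

where $Z_i^{aa}=Z^a$. The factor $c_a$ counts the loops inside $R$ and does not depend on $b$. The error comes from the short sides of $R$. Therefore

$$r_i^2=e^{O(\sqrt n)}\,\frac{\phi^0_G(R\text{ open})}{\phi^1_G(R\text{ open})}\cdot\frac{\phi^1_G(R\text{ closed})}{\phi^0_G(R\text{ closed})}.$$

Both ratios increase when $G$ is replaced by the plane. Lemma 3 gives $r_i\le e^{-n\nu(x_i)+o(n)}$. Since $\tau=\nu/2$, eq. (11) yields (10). ∎

## 6. Phase separation in the canonical ensemble

We return to the torus. Diameters and convex hulls of clusters and loops refer to their lifts to the plane.

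Fix a small $\alpha>0$. Let $\mathcal D$ be the event that all clusters have diameter at most $(1-\alpha)L$. Let $\mathcal O$ be the same event for dual clusters. Call a configuration *wide* if some loop has diameter greater than $(1-\alpha)L$.

If a configuration is not wide, all its clusters and dual clusters except one are enclosed by such short loops. Hence $\mathcal D$ or $\mathcal O$ occurs.

### 6.1 Interfaces across the system

**Lemma 5.** $\phi(\text{wide})\le\exp\big(-(2\sigma-C\alpha)L+o(L)\big)$.

*Proof.* **A chessboard estimate.** We adapt [20] to arbitrary $L$. For fixed even $k,k'$, place on the torus a $k\times k'$ array of blocks of size $\lfloor L/k\rfloor\times\lfloor L/k'\rfloor$. Suppose each event $\mathcal A_b$ depends only on the bonds in the interior of block $b$. Then

$$\phi\Big(\bigcap_b\mathcal A_b\Big)\le q^{k+k'}\prod_b z(\mathcal A_b). \tag{12}$$

Here $z(\mathcal A)^{kk'}$ is the probability that all $kk'$ successive mirror images of $\mathcal A$ occur on the torus formed by the blocks alone.

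To see this, let $V$ be the symmetric Potts transfer matrix. It is positive semidefinite, of dimension $q^L$. Summing over spins and bonds inside the $j$th column of blocks, subject to its events, gives a matrix $M_j$. The mirror image gives $M_j^T$. If $r<k$ lattice columns are left over, Hölder's inequality for traces gives

$$\operatorname{Tr}(M_1\cdots M_kV^r)\le\|V\|^r\prod_j\big[\operatorname{Tr}(M_jM_j^T)^{k/2}\big]^{1/k}.$$

Moreover, $\|V\|^r\le(\operatorname{Tr}V^L)^{r/L}$ and $\operatorname{Tr}V^{L-r}\le q^r(\operatorname{Tr}V^L)^{1-r/L}$. Normalizing therefore costs at most $q^r$. Repeating the argument for rows proves (12).

**The cost of a crossing.** Shrink each block by one lattice unit on every side. Suppose $j\in\{1,2\}$ disjoint arcs of loops cross the shrunken block horizontally. Along them run $j+1$ crossings, alternately open and dual-open. Let $\mathcal A$ be the existence of such crossings with specified endpoints. There are polynomially many choices of endpoints.

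If all mirror images of $\mathcal A$ occur, changing $O(1)$ bonds per block joins the crossings along each row. Cut the torus open along two block boundaries, at a cost $e^{CL}$. The resulting planar free configuration has at least $jk'/2$ distinct clusters joining left to right.

As in [12, 13], we reveal these clusters one after another. By (7), each costs $e^{-2\sigma L+o(L)}$. Consequently

$$z(\mathcal A)\le\exp\Big(-\big(j\sigma-C/k'\big)\frac Lk+o(L)\Big). \tag{13}$$

For vertical crossings, exchange $k$ and $k'$.

**Counting crossings.** Choose even integers $k'\ge1/\alpha$, $k''\ge4k'/\alpha$ and $k\ge4k''/\alpha$. By symmetry, suppose a loop is wide in the horizontal direction.

A contractible loop must return, and winding loops occur in pairs. So at least $(1-\alpha)k-3$ of the $k$ shrunken columns are each crossed by two disjoint arcs. Select two such arcs in each of these columns. Call the column *steep* if one of them has height greater than $\alpha L/k'$.

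Suppose at least $\alpha k$ columns are steep. Then $\alpha k$ blocks of the $k\times k''$ array are crossed vertically. By (12) and (13), this has probability at most

$$\exp\big(-\alpha k(\sigma-C/k)L/k''+o(L)\big)\le e^{-2\sigma L+o(L)}.$$

Otherwise at least $2k(1-C\alpha)$ selected arcs have height at most $\alpha L/k'$. Under a uniform vertical shift of the $k\times k'$ array, each of them lies in a shrunken block with probability at least $1-\alpha-o(1)$. For some shift, therefore, at least $2k(1-C\alpha)$ arcs cross blocks horizontally.

Apply (12) and (13), and sum over the polynomially many shifts, blocks and endpoints. ∎

### 6.2 Many droplets

Call a cluster *big* if its diameter exceeds $s$, and *small* otherwise. Let $W$ be the sum of $\operatorname{per}K$ over the big clusters. Every statement below has a dual version, with $\mathcal O$, dual clusters, $u_1$ and $\chi_o$ in place of $\mathcal D$, clusters, $u_0$ and $\chi_d$.

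**Lemma 6.** *For fixed $0<\theta<1$ and large $L$, $\phi[e^{\theta W};\mathcal D]\le C$.*

*Proof.* Let $G$ be a subgraph of the torus and $\tilde G$ its periodic lift. Let $K$ have diameter at most $(1-\alpha)L$, and choose one lift $\tilde K$.

Use (8), closing the bonds touching $K$ one at a time. The conditional probability of closing the next bond is at most its value in the free measure on the part of the current graph within distance $s$. By locality, this is at most $1+Ce^{-cs}$ times the corresponding probability for $\tilde K$ in $\tilde G$. The other lifts of $K$ are too far away to be seen. Hence

$$\phi_G(K\text{ is a cluster})\le2\,\phi_{\tilde G}(\tilde K\text{ is a cluster}).$$

Now reveal the clusters of the torus one by one. By monotonicity and Lemma 4, each step multiplies the expectation by at most

$$1+2\phi^0[e^{\theta\operatorname{per}K_0};K_0\text{ big}]\le1+Ce^{-cs}.$$

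There are at most $N$ steps. ∎

A big cluster forces $W\ge cs$. So the probability that $\mathcal D$ occurs together with a big cluster tends to zero. By Lemma 5 and duality, $\mathcal D$ and $\mathcal O$ both have probability bounded below. Thus

$$\phi(\text{all clusters small})\ge c,\qquad\phi(\text{all dual clusters small})\ge c. \tag{14}$$

### 6.3 The energy outside the droplets

Group the boxes into rectangular *cells* with between $s$ and $2s$ boxes per side. Fix a bond set $A$, possibly empty. Let $\mathcal F$ record all big clusters and all clusters touching $A$.

A cell is *clean* if it is at distance at least $20s$ from $A$ and from all big clusters. Otherwise it is *dirty*. Let $X_{cl}$ be the sum of $H(b)-u_0|b|$ over the clean cells $b$. Let $\mathcal V$ be the area of the dirty cells.

**Lemma 7.** *Uniformly in $\mathcal F$, for fixed $\delta>0$,*

$$\mathbb P(|X_{cl}|\ge\delta N\mid\mathcal F)\le e^{-c\delta L^{3/2}}.$$

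*Uniformly on $\mathcal V\le L^{3/2}$, for fixed $y\ge0$ and either sign,*

$$\mathbb P(\pm X_{cl}\ge yL^{4/3}\mid\mathcal F)=\exp\Big(-L^{2/3}\big(\tfrac{y^2}{2\chi_d}+o(1)\big)\Big).$$

*Proof.* Given $\mathcal F$, the remaining bonds follow a free measure conditioned to have only small clusters. Take rectangles $b_j$, each inside a clean cell, at mutual distance at least $10s$. Put $X_j=H(b_j)-u_0|b_j|$.

Given $\omega$, the $X_j$ are independent, and the law of $X_j$ is determined by the bonds within distance $s+2$ of $b_j$. In the primal version this is immediate.

In the dual version, the connections between sites of $b_j$ are determined by the small dual clusters meeting it. The sites of $b_j$ not enclosed by one of these all lie in a single cluster. Only that cluster can be shared with another rectangle. By colour symmetry, its colour does not affect the law of $X_j$.

Next condition on all clusters that contain a site at distance at least $4s$ from $b_j$. This fixes the laws of the other $X_i$. The unexplored region lies between the $2s$- and $4s$-neighbourhoods of $b_j$. By (7) and locality, the law of the bonds near $b_j$ is within $Ce^{-cs}$ of its bulk law.

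For $t=O(L^{-1/2})$ we have $tX_j=o(1)$. Replacing the factors one at a time by their bulk averages gives

$$\ln\Big\langle e^{t\sum_jX_j}\Bigm|\mathcal F\Big\rangle=(1+o(1))\frac{t^2}2\sum_j\operatorname{Var}_{\rm bulk}X_j+o(1). \tag{15}$$

Remove ten layers of boxes from each clean cell, leaving a core and a rim. The cores form one family of rectangles as above. The rim boxes form a bounded number of families, with total area $O(N/s)$. Hölder's and Markov's inequalities with $t=\pm L^{-1/2}$ prove the first assertion.

Taking $t=\pm c\delta sL^{-2/3}$ shows that the rims contribute more than $\delta L^{4/3}$ with probability at most $Ce^{-c\delta^2sL^{2/3}}$. This is negligible.

For the cores, (15) at $t=aL^{-2/3}$ equals $L^{2/3}(\chi_da^2/2+o(1))$ for every real $a$. The Gärtner–Ellis theorem [21] gives large deviations at speed $L^{2/3}$, with the Legendre transform $y^2/2\chi_d$ as rate. ∎

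The same conditioning gives

$$\phi[\omega(e)\mid\text{all clusters small}]=\rho_0+O(e^{-cs}), \tag{16}$$

and the dual statement with $\rho_1$.

For dirty cells a rough bound suffices. Let $a=N$ or $a=L^{4/3}$, and fix $\delta>0$. Outside an event of probability $Ce^{-\delta a/s^2}$, *every* union $Q$ of cells satisfies

$$u_0|Q|-\delta(|Q|+a)\le H(Q)\le u_1|Q|+\delta(|Q|+a). \tag{17}$$

Indeed, by Lemma 2 with $t=s^{-2}$, a given union of $j$ cells violates (17) with probability at most $4e^{-\delta js^2/2-\delta a/s^2}$. There are at most $N^j$ such unions.

### 6.4 Upper bounds on the probability of an energy

Take $A=\varnothing$. Every dirty cell lies within distance $Cs^2$ of a big cluster. Wulff's inequality (2) therefore gives

$$\mathcal V\le W^2/w^2+Cs^4W.$$

When (17) holds,

$$N\varepsilon_d-E\le X_{cl}+(\ell+2\delta)\mathcal V+\delta a. \tag{18}$$

First let $a=N$, and consider energies with $N\varepsilon_d-E=(\lambda+o(1))\ell N$. On $\mathcal D$, outside events of probability $e^{-cL^{3/2}}$, eq. (18) and Lemma 7 force $W\ge(w\sqrt\lambda-C\sqrt\delta)L$. Lemma 6 bounds the probability of this. On $\mathcal O$ the dual argument applies with $1-\lambda$. Lemma 5 covers the remaining configurations.

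Letting $\alpha,\delta\to0$ and $\theta\to1$, we obtain for every energy window of width $o(N)$

$$\mathbb P\big(N\varepsilon_d-E=(\lambda+o(1))\ell N\big)\le e^{-LI(\lambda)+o(L)}. \tag{19}$$

From now on fix a small $\alpha$. The same argument shows that

$$\mathbb P\big(\mathcal D^c,\ N\varepsilon_d-E\le\ell N/2\big)\le e^{-cL}. \tag{20}$$

Now let $a=L^{4/3}$. By (20) we may work on $\mathcal D$. By Lemma 6 we may assume that $W/L^{2/3}$ is below a large constant. Split its range into finitely many short intervals.

The interval around $w\sqrt v$ costs $w\sqrt v\,L^{2/3}$ in the exponent, by Lemma 6. Given $\mathcal F$, reaching $N\varepsilon_d-E\ge xL^{4/3}$ costs a further $L^{2/3}(x-\ell v)_+^2/2\chi_d$, by (18) and Lemma 7. The errors in these rates vanish with $\delta$, $1-\theta$ and the length of the intervals. Therefore

$$\mathbb P\big(xL^{4/3}\le N\varepsilon_d-E\le\ell N/2\big)\le e^{-L^{2/3}(\Phi(x)-o(1))}. \tag{21}$$

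Since $\Phi$ is continuous, (19) and (21) give the lower bounds on $J_L$ in both theorems.

## 7. From the canonical to the microcanonical ensemble

It remains to produce enough configurations at each prescribed energy. We first separate the phases by a weak temperature difference, and then adjust the energy exactly.

### 7.1 Separation by a weak temperature difference

We use two geometries.

* **Droplet.** $A$ consists of the bonds of the unit squares meeting $nP$. Here $P$ is a fixed convex polygon with rational slopes, $n\to\infty$, and $nP$ has diameter at most $(1-c)L$. Put $\mathcal T=n\operatorname{per}P$.
* **Strip.** $A$ is a horizontal band of height between $cL$ and $(1-c)L$. Put $n=L$ and $\mathcal T=2\sigma L$.

In both cases, $B$ consists of the bonds of the unit squares at distance at least $n^{1/4}$ from $A$.

**Lemma 8.** *For nonnegative $h,h'=O(L^{-1/2})$,*

$$\phi\Big[e^{h(\omega(A)-\rho_1|A|)+h'(\rho_0|B|-\omega(B))}\Big]\ge e^{-\mathcal T-o(n)}. \tag{22}$$

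*The same holds with $A$ and $B$ exchanged.*

*Proof.* Put

$$M(a,b)=\phi\big[e^{a(\omega(A)-|A|/2)+b(\omega(B)-|B|/2)}\big].$$

The mixed derivative of $\ln M$ is a covariance, which is nonnegative by FKG. The ratio on the left below therefore decreases in $h$ and $h'$. Sending both to infinity gives

$$\frac{M(h,-h')M(-h,h')}{M(h,h')M(-h,-h')}\ge\frac{\phi(A\text{ open},B\text{ closed})\,\phi(A\text{ closed},B\text{ open})}{\phi(A,B\text{ open})\,\phi(A,B\text{ closed})}.$$

Apply Lemma 1 to the torus with the bonds of $A$ and $B$ removed, taking their site sets as $\Gamma_1,\Gamma_2$. Since $A$ and $B$ are each connected, it shows that the right side is at least

$$\phi(A\not\leftrightarrow B\mid A,B\text{ open}).$$

This probability is at least $e^{-2\mathcal T-o(n)}$. Indeed, for each side direction and each $\delta>0$, there are a lattice vector $z$ in that direction and a finite square $\Lambda$ with $\phi_\Lambda(0\leftrightarrow z)\ge e^{-(1+\delta)\nu(z)}$. Chain dual translates of these connections along the middle of the gap between $A$ and $B$, using FKG and comparison of boundary conditions. Join the chains into separating circuits by closing $O(n^{1/4})$ bonds. Then let $\delta\to0$.

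Duality alters $A$ and $B$ by $O(n)$ bonds, so $M(-h,h')=M(h,-h')e^{o(n)}$. Finally, (14), (16) and Jensen's inequality give

$$M(h,h'),\ M(-h,-h')\ \ge\ c\,e^{(\rho_1-1/2)(h|A|+h'|B|)}.$$

Insert these estimates and take the square root. Since $\rho_0+\rho_1=1$, this is (22), for either assignment of the phases. ∎

### 7.2 Adjusting the energy

**Lemma 9.** *If $J_L(E)\le cN$ and the integer $\Delta$ satisfies $|\Delta|\le cN$, with $c$ small, then*

$$J_L(E+\Delta)\le J_L(E)+C\Big(1+\frac{|\Delta|}L\sqrt{J_L(E)}+\frac{\Delta^2}{L^2}\Big).$$

*Proof.* Fix about $N/9$ sites at mutual distance at least 3. Call one of them *active* if its left neighbour has colour 1, its other neighbours have colour 3, and its own colour is 1 or 2.

Whatever the other spins are, a site is active with probability bounded below. So the number $m$ of active sites is at least $c_1N$, except with probability $e^{-c_1N}$.

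Condition on the set of active sites and on all other spins. Then minus the energy is a constant plus a binomial variable, with $m$ trials and success probability $\pi=e^{\beta_{tr}}/(1+e^{\beta_{tr}})$. Thus $e^{-J}$, with $J=J_L(E)$, is an average of binomial probabilities $b_m(j)$. The terms with $m\ge c_1N$ and $b_m(j)\ge e^{-J}/4$ supply at least half of it.

For those terms, Hoeffding's inequality gives $|j-\pi m|\le CL\sqrt{J+1}$. When $i/m$ is near $\pi$,

$$\big|\ln b_m(i+1)-\ln b_m(i)\big|\le C\,(|i-\pi m|+1)/m.$$

Sum this over $|\Delta|$ steps. ∎

### 7.3 Proof of Theorem 1

By compactness it suffices to treat sequences $E_L$ whose fractions $\lambda_L$ converge to some $\lambda\in[0,1]$. In view of (19), we need only show $J_L(E_L)\le LI(\lambda)+o(L)$. Fix a small $\delta>0$. The constants below do not depend on $\delta$.

If $\lambda<\lambda_s$, choose $P$ of unit area with $\operatorname{per}P\le w+\delta^2$, and let $n^2=\max(\lambda_LN,L)$. This droplet fits in the torus, because $\operatorname{per}(nP)\ge2\sigma\operatorname{diam}(nP)$ and $w\sqrt\lambda<2\sigma$.

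If $\lambda>1-\lambda_s$, do the same for $1-\lambda_L$ and exchange the names $A,B$. Otherwise use a strip of height $\lfloor\lambda_LL\rfloor$. In each case $\mathcal T\le LI(\lambda)+\delta^2L+o(L)$.

Put $X=H(A)-u_1|A|$ and $Y=u_0|B|-H(B)$. The gap contains $O(L^{5/4})$ bonds, so

$$E_L-E=X-Y+O(L^{5/4}). \tag{23}$$

Take $h=h'=\delta L^{-1/2}$ in Lemma 8. By (6) there are $t,t'=ph+O(h^2)$ such that $U=tX+t'Y$ satisfies

$$\langle e^U\rangle\ge e^{-LI(\lambda)-C_1\delta^2L}. \tag{24}$$

Let $\mathbb Q$ be $\mathbb P$ tilted by $e^U$. Lemma 2, applied to $\mathbb Q$, shows that $X,Y\le C\delta L^{3/2}$ with $\mathbb Q$-probability tending to 1. By (24), also $\mathbb Q(U\le-L^{11/10})\to0$.

Outside these exceptional events, $|X|$ and $|Y|$ are $o(N)$. By (19) and (23), this has $\mathbb P$-probability at most $e^{-LI(\lambda)+o(L)}$. Using (24) again gives $\mathbb Q(U\le-2C_1\delta^2L)\to0$.

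Thus, with $\mathbb Q$-probability tending to 1, we have $|U|\le C\delta^2L$ and $|X|,|Y|\le C\delta L^{3/2}$. Undoing the tilt,

$$\mathbb P\big(|E-E_L|\le C\delta L^{3/2}\big)\ge e^{-LI(\lambda)-C\delta^2L}.$$

Some integer in this window therefore has $J_L\le LI(\lambda)+C\delta^2L$. Lemma 9 gives $J_L(E_L)\le LI(\lambda)+C\delta L$. Let $\delta\to0$. ∎

### 7.4 Proof of Theorem 2

We treat the disordered end. The ordered end follows from the dual versions of the same lemmas. Constants may now depend on $x$.

Let $v$ minimize (5), and suppose first that $v>0$. Take a nearly optimal polygon $P$ of unit area and $n^2=vL^{4/3}$. Put

$$X=\omega(A)-\rho_1|A|,\qquad Y=\rho_0|B|-\omega(B),\qquad h=L^{-1/2},\qquad h'=L^{-1}.$$

Lemma 8 gives

$$\phi[e^{hX+h'Y}]\ge e^{-(w\sqrt v+\delta)L^{2/3}}.$$

By Lemma 2, every fixed moment of $e^{hX}$ and of $e^{h'Y}$ is at most $e^{O(L^{1/3})}$. The regions $X<-\delta L^{4/3}$ and $Y<-\delta N$ thus contribute at most $e^{-c\delta L^{5/6}}$. Hölder's inequality with a large fixed exponent yields

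$$\phi\big(X\ge-\delta L^{4/3},\ Y\ge-\delta N\big)\ge e^{-(w\sqrt v+2\delta)L^{2/3}}.$$

Given the spins, $\omega(A)$ and $\omega(B)$ are binomial. Outside an event of probability $e^{-c\delta^2L^{4/3}}$, they lie within $\delta L^{4/3}$ of $pH(A)$ and within $\delta N$ of $pH(B)$, respectively. In particular, $Y\ge-\delta N$ then implies $N\varepsilon_d-E\le\ell N/2$.

By (20) and Lemma 6, the event

$$\mathcal G=\mathcal D\cap\{W\le CL^{2/3}\}\cap\{X\ge-\delta L^{4/3}\}$$

has probability at least $e^{-(w\sqrt v+3\delta)L^{2/3}}$. If $v=0$, this holds with $A=\varnothing$ by (14).

The event $\mathcal G$ is determined by $\mathcal F$, and on it $\mathcal V\le CL^{4/3}$. By Lemma 7 we may require in addition

$$(x-\ell v)L^{4/3}\le X_{cl}\le\delta N,$$

at the Gaussian cost appearing in (5).

We now add up the excess of $H$ over its disordered value. The cells meeting $A$ contain $|A|+o(L^{4/3})$ bonds, so they contribute at least $(\ell v-C\delta)L^{4/3}$. By (17), the other dirty cells contribute at least $-C\delta L^{4/3}$. All exceptional events are negligible at speed $L^{2/3}$. Since $\delta$ is arbitrary, for every $\eta>0$

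$$\mathbb P\big((x-\eta)L^{4/3}\le N\varepsilon_d-E\le\ell N/2\big)\ge e^{-L^{2/3}(\Phi(x)+o(1))}.$$

The function $\Phi$ is strictly increasing, as one sees by writing $\ell v=\mu x$ with $\mu\in[0,1]$. By (21), the part with $N\varepsilon_d-E\ge(x+\eta)L^{4/3}$ is therefore negligible.

Hence some integer within $\eta L^{4/3}$ of $N\varepsilon_d-xL^{4/3}$ has $J_L\le L^{2/3}(\Phi(x)+o(1))$. Lemma 9 carries this bound to the prescribed energy at a cost $C\eta L^{2/3}$. Letting $\eta\to0$ and combining with (21) proves (5). ∎

## 8. Conclusion

The picture of a first order transition proposed in [1] holds for the periodic square-lattice Potts model at every $q\ge5$. The entropy has a convex intruder of depth $L/\xi_d+o(L)$. Its shape is fixed by the latent heat and by the decay of correlations in the disordered phase. The two bulk specific heats fix, in addition, where the backbending begins and ends.

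The results have three limits. They are asymptotic in $L$, and give no numerical error bound for a hundred particles. The temperature is a difference quotient over windows of order $L^2$, or $L^{4/3}$ at the ends, although the entropy is determined at each single energy. Finally, we do not prove that backbending is necessary in every short-range system, and we do not treat $q\le4$.

Simulations show that a continuous transition can also produce a convex dip at finite size [22]. The mere presence of a dip is therefore not a safe criterion. What eq. (4) establishes for the first order transition is that its depth grows in proportion to $L$, with a coefficient given by the bulk.
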